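\documentclass[11pt]{amsart}
\usepackage{palatino}
\usepackage{amsfonts}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\OO{\mathcal{O}}
\def\cM{\mathcal{M}}
\def\cU{\mathcal{U}}
\def\cX{\mathcal{X}}
\def\mm{\overline{\mathcal{M}}}
\def\dd{\overline{\mathfrak{D}}}
\def\Pic{\mathrm{Pic}}

\begin{document}

\title{\bf Branch divisors and the slope of $\mm_{18}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small{Abstract: We show that an effective divisor class on $\mm_{g,n}$
remains effective, away from the reducible curves, when each cotangent class
is replaced by $\kappa/(3g-3)$. This links the slopes of the moduli spaces of
curves in consecutive genera. In genus $18$, the largest genus in which the
Kodaira dimension is unknown, we combine branch divisors with the integral
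structure of the Picard group and prove that $6<s(\mm_{18})<59/9$.}}

\section{Introduction}

A principal reason for computing classes of Hurwitz divisors, from the
Brill--Noether divisor of Harris and Mumford \cite{HM} to Farkas' divisor of
covers with two triple points \cite{F1}, is to understand the effective cone
of $\mm_g$. An effective divisor $D\equiv a\lambda-\sum b_i\delta_i$ with all
$b_i>0$ has \emph{slope} $s(D):=a/\min b_i$, and $s(\mm_g)$ denotes the
infimum of these numbers. If $s(\mm_g)<13/2$, then $\mm_g$ is of general type.
The Slope Conjecture of Harris and Morrison \cite{HMo} predicted that
$s(\mm_g)\geq 6+12/(g+1)$. It was disproved in genus $10$ by Farkas and Popa
\cite{FP}, and Bakker and Grushevsky \cite{BG} have shown that $s(\mm_g)$
tends to $0$.

The moduli space is of general type for $g\geq 22$ by \cite{HM}, \cite{EH},
\cite{FJP}, and it is uniruled for $g\leq 16$, the last case being due to
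Farkas and Verra \cite{FV}. Using vector bundles of rank $2$, Farkas \cite{F2}
has recently proved that $\mm_{19}$ and $\mm_{20}$ are of general type, and has
carried out the corresponding virtual calculation in genus $21$. In genus $18$
there is no Brill--Noether divisor, because $19$ is prime. The Petri divisor
of \cite{EH} has slope $302/45=6.711\ldots$, and we know of no published
divisor of slope less than $6+\frac{12}{19}=6.631\ldots$. Our main result is
the following:

\begin{theorem}\label{main}
There exists an effective divisor on $\mm_{18}$ of slope less than
$$\frac{59}{9}=\frac{13}{2}+\frac{1}{18}=6.555\ldots.$$
\end{theorem}

This falls short of the value $13/2$, so it does not determine the Kodaira
dimension of $\mm_{18}$. The limit of the method is explained in Remark
\ref{limit}.

The divisor is obtained from Farkas' divisor in genus $19$, by restricting to
the boundary and then eliminating the two marked points. Elimination is
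governed by an inequality which is valid for all effective divisors and in
every genus $g\geq 3$. Let $\cU_{g,n}\subset \mm_{g,n}$ be the open substack of
\emph{irreducible} stable pointed curves. We write $\delta$ for the class of
the divisor of singular curves in $\cU_{g,n}$, and set
$\kappa:=12\lambda-\delta$ and $\cU_g:=\cU_{g,0}$. A class is called
\emph{effective} if a positive multiple of it is represented by an effective
divisor, possibly zero.

\begin{theorem}\label{pointed}
We fix $g\geq 3$ and $n\geq 0$. If
$a\lambda-b\delta+c_1\psi_1+\cdots+c_n\psi_n$ is effective on $\cU_{g,n}$, then
$$a\lambda-b\delta+\frac{c_1+\cdots+c_n}{3g-3}\ \kappa$$
is effective on $\cU_g$.
\end{theorem}

No assumption is made on the singularities or multiplicities of the divisor.
We can therefore apply the theorem to the boundary restriction of an arbitrary
divisor on $\mm_g$. We put
$$\sigma_g:=\inf\{a/b:\ b>0 \mbox{ and } a\lambda-b\delta
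\mbox{ is effective on } \cU_g\},$$
so that $\sigma_g\leq s(\mm_g)$.

\begin{theorem}\label{consecutive}
For every $g\geq 4$ one has
$$12-\sigma_g\ \leq\ \frac{3g-4}{3g-6}\ \bigl(12-\sigma_{g-1}\bigr).$$
In particular, $s(\mm_{17})>6.25$, $\ s(\mm_{18})>6$ and $s(\mm_{19})>5.78$.
\end{theorem}

Theorem \ref{consecutive} and \cite{F2} already give $\sigma_{18}<6.613$. The
loss in this estimate comes from divisors of small degree on the fibres of the
universal curve. To reach $59/9$ we show that a component which spoils the
sharper estimate must occur with high multiplicity. Its class being integral,
it would then account for more than the entire $\lambda$-coefficient of Farkas'
divisor.

Branch divisors of multisections of the universal curve were used by Diaz
\cite{Di} and Cukierman \cite{Cu} in the case of Weierstrass points.
Inequalities obtained by restricting an arbitrary effective divisor to the
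boundary go back to \cite{FP}. Bounding the multiplicity of a component by
means of its negative self-intersection is the familiar argument behind
Zariski decompositions on surfaces.

\section{Branch divisors on the universal curve}

We work over $\mathbb C$ and assume $g\geq 3$. By the theorem of Harer and
Arbarello--Cornalba \cite{AC}, the Picard group of the stack $\mm_{g,n}$ is
freely generated \emph{over} $\mathbb Z$ by $\lambda$, the $\psi_i$ and the
boundary classes. It follows that
$$\Pic(\cU_{g,n})=\mathbb Z\lambda\oplus \mathbb Z\delta\oplus
\mathbb Z\psi_1\oplus\cdots\oplus \mathbb Z\psi_n.$$
We shall use two other standard facts. The class $\kappa$ is effective on
$\cU_g$, being the restriction of an ample class on $\mm_g$. Moreover, an
effective class on $\cU_g$ has non-negative $\lambda$-coefficient, because a
general point of $\cM_g$ lies on a complete curve contained in $\cM_g$.

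We fix $n\geq 1$, put $\cU:=\cU_{g,n-1}$ and $e:=2g-2$, and consider the
universal curve $\pi:\cX\rightarrow \cU$. It is proper and flat with integral
fibres, and $\cX$ is an open substack of $\mm_{g,n}$. We denote by
$S_1,\ldots,S_{n-1}$ its disjoint sections and by $K$ the class of
$\omega_{\pi}$. Removing the sections and the nodes from $\cX$ gives
$\cU_{g,n}$, on which $K$ restricts to $\psi_n$. Every divisor $Y$ on $\cX$
has a class of the form
\begin{equation}\label{class}
Y\equiv aK-\sum_{i=1}^{n-1} b_iS_i+\pi^*\beta,\ \ \mbox{ where }
a,b_i\in \mathbb Z \mbox{ and } \beta\in \Pic(\cU).
\end{equation}
Its degree on the fibres is $d:=ae-\sum b_i$.

\begin{proposition}\label{branch}
Let $Y\subset \cX$ be a reduced divisor all of whose components dominate
$\cU$. Then the following class is effective on $\cU$:
$$\mathrm{Br}(Y):=\pi_*\bigl(Y\cdot(Y+K)\bigr)=a(a+1)\kappa-
\sum_{i=1}^{n-1}b_i(b_i+2a+1)\psi_i+(2d+e)\beta.$$
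\end{proposition}

\begin{proof}
The fibres of $\pi$ which are contained in $Y$ lie over a locus of codimension
at least $2$. Away from this locus $Y\rightarrow \cU$ is finite and flat. It
is generically \'etale, since $Y$ is reduced. The discriminant of the trace
form is thus a non-zero section of $(\det \pi_*\OO_Y)^{-2}$, and
Grothendieck--Riemann--Roch gives
$-2c_1(\pi_*\OO_Y)=\pi_*\bigl(Y\cdot (Y+K)\bigr)$. The explicit expression
follows from the relations $\pi_*(K^2)=\kappa$, $\ \pi_*(K\cdot S_i)=\psi_i$,
$\ \pi_*(S_i^2)=-\psi_i$ and $S_i\cdot S_j=0$ for $i\neq j$.
\end{proof}

\noindent \emph{Proof of Theorem \ref{pointed}.} For every $n$, let
$\Phi:\Pic(\cU_{g,n})_{\mathbb Q}\rightarrow \Pic(\cU_g)_{\mathbb Q}$ be the
linear map which fixes $\lambda$ and $\delta$ and sends each $\psi_i$ to
$\frac{2}{3e}\kappa$. We prove by induction on $n$ that $\Phi$ preserves
effectivity, the case $n=0$ being trivial. It suffices to treat a prime divisor
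on $\cU_{g,n}$. We denote by $Y$ its closure in $\cX$ and write its class as in
(\ref{class}). Then $\Phi(Y)=\Phi(\beta)+\frac{2a}{3e}\kappa$.

If $Y$ does not dominate $\cU$, then it is the pull-back of a prime divisor on
$\cU$ and the induction hypothesis applies. Otherwise $d>0$, and the formula
in Proposition \ref{branch} yields the identity
$$(2d+e)\ \Phi(Y)=\Phi\bigl(\mathrm{Br}(Y)\bigr)+
\Bigl(\frac{a(a-1)}{3}+\frac{2}{3e}\sum_{i=1}^{n-1}b_i(b_i+1)\Bigr)\kappa.$$
The first summand is effective by induction. The coefficient of $\kappa$ is
non-negative, because $a$ and the $b_i$ are integers. \hfill $\Box$

\medskip

\noindent \emph{Proof of Theorem \ref{consecutive}.} Let
$D\equiv s\lambda-\delta$ be an effective $\mathbb Q$-divisor on $\cU_g$.
Removing the boundary from $D$ does not increase the ratio of its coefficients,
so we may assume that $D$ does not contain the boundary. Its pull-back under
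the gluing map $\cU_{g-1,2}\rightarrow \cU_g$ is then effective, of class
$s\lambda-\delta+\psi_1+\psi_2$. We set $\epsilon:=2/(3g-6)$. By Theorem
\ref{pointed} the class $(s+12\epsilon)\lambda-(1+\epsilon)\delta$ is effective
on $\cU_{g-1}$. Hence $12-\sigma_{g-1}\geq (12-s)/(1+\epsilon)$, and we let $s$
tend to $\sigma_g$.

For the numerical statements we recall from \cite{FP} that an effective divisor
$D\equiv a\lambda-\sum b_i\delta_i$ on $\mm_g$ which contains no boundary
divisor satisfies
\begin{equation}\label{fp}
b_1\geq 12b_0-a\ \ \mbox{ and }\ \ b_i\geq (6i+18)b_0-(i+1)a\ \ \mbox{ for }
2\leq i\leq \min(9,g/2).
\end{equation}
If $g\leq 19$, $b_0>0$ and $a/b_0\leq 59/9$, these inequalities give
$b_i\geq b_0$ for all $i$, that is, $s(D)=a/b_0$. Since $\mm_{16}$ is not of
general type \cite{FV}, it follows that $\sigma_{16}\geq 13/2$. The three lower
bounds are obtained by multiplying $12-\frac{13}{2}$ successively by
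$\frac{47}{45}$, $\frac{50}{48}$ and $\frac{53}{51}$. \hfill $\Box$

\section{The divisor theory of the universal double curve of genus $18$}

From now on $g=18$ and $e=34$. In view of (\ref{fp}), Theorem \ref{main} follows
from the inequality $\sigma_{18}<59/9$. We argue by contradiction, and
\emph{assume in this section and the next that} $\sigma_{18}\geq 59/9$. Then
the homomorphism
$$\ell:\Pic(\cU_{18})\rightarrow \mathbb Z,\ \ \ \
\ell(x\lambda-y\delta):=9x-59y,$$
is non-negative on effective classes. Note that $\ell(\kappa)=49$.

\subsection{One marked point}
Theorem \ref{pointed} allows us to extend $\ell$ to a functional which is
non-negative on the effective classes of $\cU_{18,1}$, by giving $\psi$ the
value $49/51$. Since $\ell$ takes integer values, a smaller number suffices.

\begin{proposition}\label{onepoint}
The functional $L(n\psi+\beta):=\frac{3}{4}n+\ell(\beta)$, where
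$\beta\in \Pic(\cU_{18})$, is non-negative on the effective classes of
$\cU_{18,1}$.
\end{proposition}

\begin{proof}
We consider a prime divisor of class $n\psi+\beta$. If it does not dominate
$\cU_{18}$, then $n=0$ and $\beta$ is effective. Otherwise $n\geq 1$, and
$n(n+1)\kappa+34(2n+1)\beta$ is effective by Proposition \ref{branch}. Thus
$$-\ell(\beta)\leq \frac{49n(n+1)}{34(2n+1)}.$$
For $n\geq 12$ the right hand side is at most $3n/4$. For $n=1,\ldots,11$ its
integer parts are
$$0,\ 1,\ 2,\ 3,\ 3,\ 4,\ 5,\ 6,\ 6,\ 7,\ 8,$$
and these are again at most $3n/4$.
\end{proof}

\subsection{Two marked points}
Let $\pi:\cX\rightarrow \cU_{18,1}$ be the universal curve. Outside codimension
$2$, it parameterizes triples $[C,p,q]$, where $p$ and $q$ are smooth points of
$C$ which may coincide. The involution $\iota$ exchanging $p$ and $q$ therefore
acts on the divisors of $\cX$. We denote by $\Delta$ the diagonal, and put
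$K_1:=\pi^*\psi$ and $K_2:=K$. An $\iota$-invariant divisor has a class
$$Y\equiv a(K_1+K_2)-b\Delta+x\lambda-y\delta.$$
We call the triple $(a,b,k)$, where $k:=59y-9x$, the \emph{type} of $Y$. If $Y$
is effective, then by applying Theorem \ref{pointed} and looking at the
$\lambda$-coefficient, we find
\begin{equation}\label{lambda}
x\geq -\frac{8}{17}\ a.
\end{equation}

We introduce the symmetric bilinear form
$$\langle Y,Y'\rangle:=L\bigl(\pi_*(Y\cdot Y')\bigr).$$
By Proposition \ref{onepoint}, it is non-negative on pairs of effective
divisors without common components. For divisors of types $(a,b,k)$ and
$(a',b',k')$, the relations used in Proposition \ref{branch} give
\begin{equation}\label{form}
\begin{split}
\langle Y,Y'\rangle&=100aa'-\tfrac{3}{2}(ab'+a'b)-\tfrac{3}{4}bb'
-k(34a'-b')-k'(34a-b),\\
\langle Y,K_2\rangle&=\tfrac{149}{2}a-\tfrac{3}{4}b-34k.
\end{split}
\end{equation}

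By a \emph{symmetric prime} we mean either an $\iota$-invariant prime divisor,
or a sum $Z+\iota(Z)$, where $Z$ is prime and $Z\neq \iota(Z)$. Symmetric
primes are reduced, and for them $a,b,x,y$ and $k$ are integers. The diagonal
has type $(0,-1,0)$, and the pull-back of a prime divisor on $\cU_{18}$ has type
$(0,0,k)$ with $k\leq 0$. All other symmetric primes will be called
\emph{horizontal}.

\begin{proposition}\label{types}
The type of a horizontal symmetric prime $Y$ satisfies
$$a\geq 1\ \ \mbox{ and }\ \ -2a\leq b\leq \tfrac{34}{5}\ a.$$
Furthermore, either $b=0$ and $k\leq 3a/2$, or else
\begin{equation}\label{adjunction}
3b^2+(12a+3-8k)b\ \leq\ 400a^2+298a-136k(2a+1).
\end{equation}
\end{proposition}

\begin{proof}
We take a very general curve $C$ of genus $18$, and denote by $F_1,F_2$ the
classes of the fibres of the two projections of $C\times C$. The restriction of
$Y$ to $C\times C$ is a non-empty curve of class $34a(F_1+F_2)-b\Delta$, which
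does not contain $\Delta$. Intersecting with $\Delta$ and with the ample class
$F_1+F_2$, we obtain $2a+b\geq 0$ and $34a-b>0$. Hence $a\geq 1$.

By a theorem of Kouvidakis \cite{K} (see also \cite{La}, Theorem 1.5.8), for a
very general curve of genus $g$ the class
$\bigl(1+g/\lfloor \sqrt{g}\rfloor\bigr)(F_1+F_2)-\Delta$ is nef on $C\times C$.
In genus $18$ this is $\frac{11}{2}(F_1+F_2)-\Delta$, and its intersection
number with $Y$ equals $306a-45b$. This proves that $b\leq 34a/5$.

If some component of $Y$ does not dominate $\cU_{18,1}$, then
$Y=\pi^*Z+\iota(\pi^*Z)$ for a prime divisor $Z$ on $\cU_{18,1}$. In this case
$b=0$, and $k\leq 3a/2$ by Proposition \ref{onepoint}. In the remaining case,
Propositions \ref{branch} and \ref{onepoint} show that
$\langle Y,Y\rangle+\langle Y,K_2\rangle\geq 0$. After multiplication by $4$,
this is (\ref{adjunction}).
\end{proof}

\section{The non-abelian Brill--Noether divisor and the slope of $\mm_{18}$}

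We use the following result of Farkas (\cite{F2}, Theorem 2). The curves of
genus $19$ which carry a semistable vector bundle of rank $2$, with canonical
determinant and at least $10$ sections, form an effective divisor in
$\cM_{19}$, whose closure has class
$$\dd\equiv 845\lambda-132\delta_0-\sum_{i=1}^9 b_i\delta_i.$$
From (\ref{fp}) we have $b_1\geq 739$. Nothing else about $\dd$ will be needed.

The gluing map $\xi:\mm_{18,2}\rightarrow \mm_{19}$ has image $\Delta_0$, which
is not contained in $\dd$. On the open substack $\cX\subset \mm_{18,2}$ one has
$\psi_i=K_i+\Delta$, and therefore
$$\xi^*\lambda=\lambda,\ \ \ \xi^*\delta_0=\delta-K_1-K_2-2\Delta,\ \ \
\xi^*\delta_1=\Delta,\ \ \ \xi^*\delta_i=0\ \mbox{ for } i\geq 2.$$
It follows that $T:=\xi^*\dd+(b_1-739)\Delta$ is an effective $\iota$-invariant
$\mathbb Q$-divisor on $\cX$, of class
$$T\equiv 132(K_1+K_2)-475\Delta+845\lambda-132\delta.$$
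Its type is $(132,475,183)$. For $Y$ of type $(a,b,k)$, formula (\ref{form})
reads
\begin{equation}\label{withT}
4\langle T,Y\rangle=25062a-1485b-16052k.
\end{equation}
In particular $4\langle T,T\rangle=-334707$. We first determine which
components can be responsible for this negative value.

\begin{proposition}\label{four}
The divisor $T$ contains a horizontal symmetric prime of one of the types
$$(2,5,3),\ \ (2,6,3),\ \ (3,13,4),\ \ (3,14,4).$$
\end{proposition}

\begin{proof}
We write $T$ as a positive combination of symmetric primes. By (\ref{withT}),
those which are not horizontal pair non-negatively with $T$. The coefficients
$a$ of the horizontal ones, counted with multiplicity, add up to $132$. Since
$334707/132>2534$, there is a horizontal symmetric prime $Y\subset T$ with
$4\langle T,Y\rangle<-2534a$, that is,
$$16052k+1485b>27596a.$$
We multiply by $54/16052$ and use that $b\geq -2a$, to arrive at the more
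convenient inequality
\begin{equation}\label{linear}
54k+5b>92.8\ a.
\end{equation}
This rules out the case $b=0$, $k\leq 3a/2$ of Proposition \ref{types}, hence
(\ref{adjunction}) holds. Together with $5b\leq 34a$, it also shows that $k>a$.

Inequality (\ref{adjunction}) is an upper bound for $k$, namely
$$(272a-8b+136)\ k\ \leq\ 400a^2-12ab-3b^2+298a-3b,$$
in which the coefficient of $k$ is positive. We eliminate $k$ by means of
(\ref{linear}) and find
$$505b^2-(3636a+1295)b+9104a^2-8678a<0.$$
The discriminant of this quadratic polynomial in $b$ equals
$$-5169584a^2+26946800a+1677025,$$
which is negative for $a\geq 6$. Thus $1\leq a\leq 5$.

For these values we list the consequences of (\ref{linear}) and
(\ref{adjunction}) for the integer $b$. For each $a$ we start with $k=a+1$, and
we stop as soon as (\ref{adjunction}) has no solution, since it then has none in
the range $b\leq 34a/5$ for any larger $k$.
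$$
\begin{array}{cc|c|l|c}
a&k&(\ref{linear})&\hfil (\ref{adjunction})&\mbox{possible } b\\ \hline
1&2&&3b^2-b\leq -118&\mbox{none}\\
2&3&b\geq 5&3b^2+3b\leq 156,\ \mbox{ so } b\leq 6&5,\ 6\\
2&4&&3b^2-5b\leq -524&\mbox{none}\\
3&4&b\geq 13&3b^2+7b\leq 686,\ \mbox{ so } b\leq 14&13,\ 14\\
3&5&&3b^2-b\leq -266&\mbox{none}\\
4&5&b\geq 21&3b^2+11b\leq 1472,\ \mbox{ so } b\leq 20&\mbox{none}\\
4&6&b\geq 10&3b^2+3b\leq 248,\ \mbox{ so } b\leq 8&\mbox{none}\\
4&7&&3b^2-5b\leq -976&\mbox{none}\\
5&6&b\geq 29&3b^2+15b\leq 2514,\ \mbox{ so } b\leq 26&\mbox{none}\\
5&7&b\geq 18&3b^2+7b\leq 1018,\ \mbox{ so } b\leq 17&\mbox{none}\\
5&8&&3b^2-b\leq -478&\mbox{none}
\end{array}
$$
Only the four stated types remain.
\end{proof}

\noindent \emph{Proof of Theorem \ref{main}.} Let $Y$ be a symmetric prime as in
Proposition \ref{four}, and let $m$ be its multiplicity in $T$. The divisor
$T-mY$ is effective and has no component in common with $Y$, so that
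$\langle T,Y\rangle\geq m\langle Y,Y\rangle$. From (\ref{form}) and
(\ref{withT}) we compute:
$$
\begin{array}{c|cccc}
(a,b,k)&(2,5,3)&(2,6,3)&(3,13,4)&(3,14,4)\\ \hline
4\langle T,Y\rangle&-5457&-6942&-8327&-9812\\
4\langle Y,Y\rangle&-107&-140&-223&-308
\end{array}
$$
Thus $m\geq \langle T,Y\rangle/\langle Y,Y\rangle$, and in each of the four
cases
\begin{equation}\label{mult}
ma>95.
\end{equation}

We now look at the $\lambda$-coefficient $x$ of $Y$. The equation $59y-9x=k$ in
integers forces $x\equiv 39 \pmod{59}$ when $k=3$, and $x\equiv 52 \pmod{59}$
when $k=4$. By (\ref{lambda}) we have $x>-2$. Hence $x\geq 39$ if $a=2$, and
$x\geq 52$ if $a=3$. In both cases $x\geq 17a$, so by (\ref{mult}) the
$\lambda$-coefficient of $T-mY$ satisfies
$$845-mx\ <\ 845-17\cdot 95=-770.$$
On the other hand $T-mY$ is effective, and (\ref{lambda}) gives
$$845-mx\ \geq\ -\frac{8}{17}(132-ma)\ >\ -18.$$
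This contradiction shows that $\sigma_{18}<59/9$.

There is consequently an effective divisor on $\cU_{18}$ of class
$x\lambda-y\delta$ with $y>0$ and $x/y<59/9$, and we may take it not to contain
the boundary. By (\ref{fp}), its closure in $\mm_{18}$ has slope $x/y$.
\hfill $\Box$

\begin{remark}\label{limit}
The argument cannot be pushed as far as $13/2$. If $\ell$ is replaced by the
functional $x\lambda-y\delta\mapsto x-sy$, then the branch divisors of
multisections of large degree do not allow a value for $\psi$ smaller than
$(12-s)/68$. Even with this value, the self-intersection of $T$ is
$$\Bigl(17424+\frac{708407}{68}\Bigr)(12-s)+8026\ (845-132s),$$
which is positive for $s\leq 6.54$. Whether $\mm_{18}$ is of general type
remains open.
\end{remark}

\end{document}
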